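\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ql}{\overline{\Q}_{\ell}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

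\begin{document}

\title[On Siegel's Formula for Non-maximal Orders]{On Siegel's Formula for Non-maximal Orders and Singular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the unit orbital integrals on the tangent space of $\GL_{2n}/\Sp_{2n}$ in terms of the value at $-1$ of Yun's zeta function of an order. This extends the mass formulas of Siegel and Eichler to monogenic orders of any degree and to curves with planar singularities. We deduce a formula for the Betti numbers of the moduli space of stable symplectic sheaves of rank two and odd degree on such a curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper counts quaternionic Hermitian lattices on which a commutative ring $A$ acts by self-adjoint operators. When $A$ is the ring of integers of a totally real field $K$, the answer is classical. Siegel's volume formula gives $\chi(\SL_2(A))=\zeta_K(-1)$, and Eichler's mass formula is its definite counterpart (see \cite{Vi,Ha71}, and \cite{Yu} for superspecial abelian varieties). Gross and Gan \cite{GG} proved an octonionic version for maximal cubic orders. If $A$ is not maximal, the lattices need not be projective over $A$. They fall into many genera, for which there is no general classification, so the classical formula cannot be summed genus by genus. We show that the total mass is still a zeta value when $A$ has planar singularities.

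There are two global settings. In Case I, $A$ is an order in a totally real \'etale $\Q$-algebra of degree $n$, and the lattices are Hermitian over a maximal order in a quaternion algebra $B$ over $\Q$. For $B=M_2(\Q)$ they index the components of the moduli stack of principally polarized complex abelian $n$-folds with real multiplication by $A$ (cf.\ \cite{BM}). In Case II, $A$ is replaced by an integral projective curve $C$ over a finite field, and the lattices by symplectic torsion-free sheaves of rank two. Faltings \cite{Fa} used such sheaves to degenerate $\SL_2$-bundles to nodal curves. On spectral curves they describe fibres of the Hitchin map for the quaternionic form of $\SL_{2n}$ \cite{HS}. In both cases the local factors are orbital integrals for the symmetric pair $(\GL_{2n},\Sp_{2n})$.

The earlier results for singular rings that we know of concern double points. For quadratic orders, the volumes of Humbert surfaces are Cohen's numbers $H(2,\Delta)$ up to a constant \cite{Co,vdG}. For an irreducible curve with one node, the cohomology of the rank two moduli space with fixed determinant is computed in \cite{DK}. For arbitrary planar singularities the known results are in rank one. Yun \cite{Yun} showed that his zeta function at $s=0$ gives the orbital integrals of $\mathfrak{gl}_n$. Migliorini--Shende \cite{MS} and Maulik--Yun \cite{MY} related the cohomology of the compactified Jacobian to that of the Hilbert schemes of points.

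Section \ref{s2} fixes the notation for orders and lattices. The local computation occupies Sections \ref{s3} and \ref{s4}. We unfold as in Siegel's mean value theorem \cite{Si}, which replaces a sum over lattices of rank two by a sum over fractional ideals $N$. For a singular ring, the weight of $N$ involves both the square $N^2$ and the torsion submodule $T_N$ of $\Sym^2_AN$. Neither is determined by the index of $N$. The main observation is that for planar $A$ they compensate exactly:
\[
|T_N|\cdot\vol(N^2)=\vol(N)^2 .
\]
The two mass formulas are derived in Section \ref{s5}.

The last section applies Case II to moduli spaces. We count stable sheaves by the method of Harder \cite{Ha70} and Harder--Narasimhan \cite{HN}. We then pass to Betti numbers by a purity argument in a versal family, as is done for Hilbert schemes in \cite{MSV}.

For the statement, write $\zeta_A(s)=\sum_I|A/I|^{-s}$, summed over the ideals of finite index, and let $\tilde A$ be the normalization of $A$. Write $C^{[m]}$ for the Hilbert scheme of $m$ points on $C$, and $g$ for the arithmetic genus of $C$.

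\begin{thm}
(Theorems \ref{local}, \ref{caseI}, \ref{caseII}, \ref{betti})

\noindent(1) Let $F$ be a non-archimedean local field with ring of integers $\oo$. Let $\gamma$ be an endomorphism of the symplectic space $F^{2n}$ with $\langle\gamma v,v\rangle=0$ for all $v$. Assume that its minimal polynomial $f$ lies in $\oo[t]$ and is separable of degree $n$, and put $A=\oo[t]/(f)$. Then
\[
\int_{H_\gamma\backslash\Sp_{2n}(F)}\mathbf{1}_{M_{2n}(\oo)}(x^{-1}\gamma x)\,dx=\frac{\zeta_A}{\zeta_{\tilde A}}(-1).
\]
(2) (Case I) Assume that $A/pA$ is a principal ideal ring for every prime $p$, and that the discriminant $D$ of $B$ is prime to that of $A$. Then
\[
\sum_{\Lambda}\chi(\Aut\Lambda)=\eta^n\,\zeta_A(-1)\prod_{\pp\mid D}\left(|A/\pp|+(-1)^{\deg\pp}\right).
\]
(3) (Case II) Let $C$ be a geometrically integral projective curve over $\F_q$ with planar singularities, and $\LL$ a line bundle on $C$. Then
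\[
\sum_{(E,\omega)}\frac1{|\Aut(E,\omega)|}=q^{3g-3}\sum_{m\ge0}|C^{[m]}(\F_q)|\,q^{-2m}.
\]
(4) Let $C$ be an integral projective curve with planar singularities and $g\ge1$, over an algebraically closed field of characteristic not $2$. If $\deg\LL$ is odd, then
\[
b(\mathcal{N}_C)=z^{2g-2}\,b(C^{[g-1]})+\sum_{m=0}^{g-2}\left(z^{2m}+z^{6g-6-4m}\right)b(C^{[m]}).
\]
Here:
\begin{itemize}
\item $H_\gamma\cong\SL_2(A\otimes F)$ is the centralizer of $\gamma$, and both $\Sp_{2n}(\oo)$ and $\SL_2(\tilde A)$ have volume $1$;
\item $\Lambda$ runs over the classes of Hermitian $A$-lattices (Definition \ref{herm}), $\chi$ is the rational Euler characteristic of a group, and $\eta=1$ or $-\frac12$ according as $B$ is indefinite or definite;
\item $\pp$ runs over primes of $A$, and $\deg\pp$ is the residue degree;
\item $(E,\omega)$ runs over the classes of $\LL$-valued symplectic sheaves of rank two (Definition \ref{sheaf}), and $\mathcal{N}_C$ is the moduli space of the stable ones;
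\item $b(Y)=\sum_j\dim H^j(Y,\Ql)z^j$ is the Poincar\'e polynomial.
\end{itemize}
\end{thm}

The first hypothesis in (2) holds for all monogenic orders and all Gorenstein cubic orders. The second is empty for $B=M_2(\Q)$. The first cannot be dropped altogether, as Remark \ref{sharp} shows. Two cases are not settled here: orders which are not planar, and primes dividing both $D$ and the discriminant of $A$. At such a prime the centralizer may be anisotropic, and the unfolding is then unavailable.

\section{Orders, Zeta Functions and Self-dual Lattices}\label{s2}

In this section $K$ is a finite product of non-archimedean local fields of residue characteristic $p$. An order is a compact open subring $A\subset K$, and $\tilde A$ is the maximal order. A lattice is a compact open $A$-submodule of $K$ or $K^2$. The Haar measure on $K$ is normalized by $\vol(A)=1$, and $K^2$ has the product measure.

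\subsection{Planar orders}

\begin{defn}
The order $A$ is \emph{planar} if there is a finite unramified extension $W$ of $\Z_p$ such that every local factor of $A\otimes_{\Z_p}W$ has the form $\oo[t]/(f)$, with $\oo$ the ring of integers of a local field and $f$ monic.
\end{defn}

We need two kinds of examples. First, let $A$ be finite free over $\Z_p$ with $A/pA$ a principal ideal ring. For $W$ large enough, each local factor of $(A/pA)\otimes W$ is generated by one element over $W/pW$. So $A$ is planar by Nakayama's lemma. Second, let $A$ be a completed local ring of a reduced curve over a finite field, with embedding dimension at most two. After a constant field extension its local factors are of the form $k[[u,v]]/(f)$. So $A$ is planar by a change of variables and the Weierstrass preparation theorem.

A planar order is Gorenstein, and we use the following standard consequences \cite{Ba}. For a lattice $M\subset K$ put $M^{-1}=\{x\in K:xM\subset A\}$. Then
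\begin{equation}\label{gor}
(M^{-1})^{-1}=M,\qquad\vol(M^{-1})=\vol(M)^{-1},\qquad K/M^{-1}\cong\Hom_A(M,K/A).
\end{equation}
Moreover $K/A$ is an injective $A$-module, and $|\Hom_A(T,K/A)|=|T|$ for every finite $A$-module $T$.

\subsection{Zeta functions}

Put $P_A(s)=\zeta_A(s)/\zeta_{\tilde A}(s)$. For a Gorenstein order, $\zeta_A$ is the zeta function of Galkin \cite{Ga} and Yun \cite[Section 2]{Yun}. They prove that $P_A(s)$ is a polynomial in $p^{-s}$ and that
\begin{equation}\label{fe}
P_A(s)=|\tilde A/A|^{1-2s}P_A(1-s).
\end{equation}
The zeta function of a global Gorenstein order or curve is that of its normalization times finitely many such polynomials. In particular $\zeta_A(-1)$ is defined in Case I.

\subsection{Self-dual lattices and orbital integrals}

For a lattice $\Lambda\subset K^2$ put $\Lambda^\vee=\{v\in K^2:\det(v,\Lambda)\subset A\}$. Let $X$ be the set of lattices with $\Lambda^\vee=\Lambda$. The group $H=\SL_2(K)$ acts on $X$ with compact open stabilizers $H_\Lambda$. Define
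\begin{equation}\label{orb}
\Orb(A)=\sum_{\Lambda\in H\backslash X}\frac{\vol(\SL_2(\tilde A))}{\vol(H_\Lambda)}.
\end{equation}
If $A$ is replaced by $cA$ in the definition of $\Lambda^\vee$, with $c\in K^\times$, then $X$ is replaced by $\mathrm{diag}(1,c)X$. This does not change \eqref{orb}, because conjugation by $\GL_2(K)$ preserves the Haar measure of $H$.

\begin{lem}\label{dict}
Let $\gamma$, $f$ and $A=\oo[t]/(f)$ be as in part (1) of the theorem in the introduction. The integral appearing there equals $\Orb(A)$.
\end{lem}

\begin{proof}
Let $K=F[t]/(f)$ act on $V=F^{2n}$ through $\gamma$, and let $\lambda:K\to F$ be the coefficient of $t^{n-1}$. The pairing $\lambda(ab)$ is perfect on $A$. The hypothesis on $\gamma$ implies that $K$ acts by self-adjoint operators. It also gives $\langle av,v\rangle=0$ for all $a\in K$, as one sees by taking $a=\gamma^{2j}$ and $a=\gamma^{2j+1}$. Hence $\langle\ ,\ \rangle=\lambda\circ h$ for a unique non-degenerate alternating $K$-bilinear form $h$.

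Each factor of $K$ acts on a nonzero subspace of even dimension over that factor. Counting dimensions gives $(V,h)\cong(K^2,\det)$, so $H_\gamma=H$. An $A$-lattice is self-dual for $\langle\ ,\ \rangle$ if and only if it lies in $X$. Finally, $x\mapsto x\oo^{2n}$ identifies $\Sp_{2n}(F)/\Sp_{2n}(\oo)$ with the set of self-dual $\oo$-lattices, and $x^{-1}\gamma x$ is integral exactly when $x\oo^{2n}$ is $A$-stable.
\end{proof}

\section{Symmetric Squares and Unipotent Orbits}\label{s3}

From now on $A$ is planar. We compute the weighted number of self-dual lattices having a prescribed intersection with a line.

\subsection{The symmetric square of a fractional ideal}

For a lattice $N\subset K$, let $N^2\subset K$ be the lattice generated by the products $xy$ with $x,y\in N$. Let $T_N$ be the kernel of the surjection $\Sym^2_AN\to N^2$. It is a finite module.

\begin{lem}\label{key}
We have $|T_N|\cdot\vol(N^2)=\vol(N)^2$.
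\end{lem}

\begin{proof}
Tensoring with $W$ raises both sides to the power $[W:\Z_p]$, and both sides are products over the local factors of $A$. We may therefore assume that $A=\oo[t]/(f)$ with $f$ of degree $n$. Let $F$ be the fraction field of $\oo$, and consider
\[
\textstyle\bigwedge^2_{\oo}N\stackrel{\partial}{\longrightarrow}\Sym^2_{\oo}N\longrightarrow\Sym^2_AN\longrightarrow0,\qquad\partial(x\wedge y)=(tx)\cdot y-x\cdot(ty).
\]
The kernel of the second map is spanned by the elements
\[
(t^jx)\cdot y-x\cdot(t^jy)=\sum_{i=0}^{j-1}\partial(t^{j-1-i}x\wedge t^iy),
\]
so the sequence is exact. Since $\binom{n+1}2-\binom n2=n$, tensoring with $F$ gives a short exact sequence
\begin{equation}\label{ses}
\textstyle0\longrightarrow\bigwedge^2_FK\stackrel{\partial}{\longrightarrow}\Sym^2_FK\longrightarrow K\longrightarrow0,
\end{equation}
which does not depend on $N$. Give volume $1$ to $\bigwedge^2_\oo A$ and to $\Sym^2_\oo A$. As $\Sym^2_AA=A$, the three Haar measures are compatible with \eqref{ses}.

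The image of $\Sym^2_\oo N$ in $K$ is $N^2$. Its inverse image in $\bigwedge^2_FK$ contains $\bigwedge^2_\oo N$ with index $|T_N|$. Therefore
\[
\textstyle\vol(\Sym^2_\oo N)=|T_N|\cdot\vol(\bigwedge^2_\oo N)\cdot\vol(N^2).
\]
Write $N=\sigma A$ for an $F$-linear automorphism $\sigma$ of $K$, so that $|\det\sigma|=\vol(N)$. The determinants of $\Sym^2\sigma$ and $\bigwedge^2\sigma$ are $(\det\sigma)^{n+1}$ and $(\det\sigma)^{n-1}$. The lemma follows.
\end{proof}

\subsection{Lattices with a given intersection with a line}

Let $e_1=(1,0)$, and let $U\subset H$ be its stabilizer. Thus $U$ consists of the maps $u(b):(x,y)\mapsto(x+by,y)$ with $b\in K$, and we give it the measure of $K$. For a lattice $M\subset K$ put
\[
X_M=\{\Lambda\in X:\Lambda\cap Ke_1=Me_1\}.
\]

\begin{prop}\label{unip}
We have
\[
\sum_{\Lambda\in U\backslash X_M}\frac1{\vol(U_\Lambda)}=\vol(M)^{-2}.
\]
\end{prop}

\begin{proof}
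Put $N=M^{-1}$. If a lattice $\Lambda$ has image $N'$ under the second coordinate, then $\Lambda^\vee\cap Ke_1=N'^{-1}e_1$. So every $\Lambda\in X_M$ has image $N$. The lattices with intersection $Me_1$ and image $N$ are the
\[
\Lambda_\varphi=\{(x,y):y\in N,\ x\equiv\varphi(y)\bmod M\},\qquad\varphi\in\Hom_A(N,K/M).
\]
By \eqref{gor}, the rule $\beta(y,y')=\varphi(y)y'$ is a bijection from these $\varphi$ to the $A$-bilinear maps $\beta:N\times N\to K/A$.

The inclusion $\Lambda_\varphi\subset\Lambda_\varphi^\vee$ holds if and only if $\beta$ is symmetric. It is then an equality, because $\Lambda_\varphi^\vee$ meets $Ke_1$ in $Me_1$ and has second coordinates in $M^{-1}=N$. Thus
\[
X_M\cong\Hom_A(\Sym^2_AN,K/A),
\]
and $u(b)$ acts by adding the form $byy'$. Since $K/A$ is injective, we have an exact sequence
\[
0\longrightarrow K/(N^2)^{-1}\longrightarrow\Hom_A(\Sym^2_AN,K/A)\longrightarrow\Hom_A(T_N,K/A)\longrightarrow0.
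\]
Hence $U$ has $|T_N|$ orbits on $X_M$, each with stabilizer $(N^2)^{-1}$. The sum is $|T_N|\vol(N^2)$, which equals $\vol(N)^2=\vol(M)^{-2}$ by Lemma \ref{key}.
\end{proof}

\section{The Main Local Result}\label{s4}

\begin{thm}\label{local}
For every planar order $A$,
\[
\Orb(A)=|\tilde A/A|^3P_A(2)=P_A(-1).
\]
\end{thm}

\begin{proof}
The map $x\mapsto xe_1$ identifies $H/U$ with an open subset of full measure in $K^2$. Normalize the Haar measure on $H$ so that the quotient measure is that of $K^2$. Each $\Lambda\in X$ lies in some $X_M$, so $\vol(\Lambda)=\vol(M)\vol(M^{-1})=1$.

Fix $\Lambda\in X$. The set $\{xU:xe_1\in\Lambda\}$ has volume $1$ and is a union of $H_\Lambda$-orbits. Under $x\mapsto\Lambda'=x^{-1}\Lambda$, these orbits correspond bijectively to the $U$-orbits of lattices $\Lambda'\in H\Lambda$ containing $e_1$. The orbit corresponding to $\Lambda'$ has volume $\vol(H_\Lambda)/\vol(U_{\Lambda'})$. Divide by $\vol(H_\Lambda)$ and sum over $H\backslash X$. Proposition \ref{unip} then gives
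\[
\sum_{\Lambda\in H\backslash X}\frac1{\vol(H_\Lambda)}=\sum_{M\supset A}\ \sum_{\Lambda'\in U\backslash X_M}\frac1{\vol(U_{\Lambda'})}=\sum_{M\supset A}\vol(M)^{-2}=\zeta_A(2).
\]
The last step uses the bijection $M\mapsto M^{-1}$ onto the ideals of finite index.

The orbit of $e_1$ under $\SL_2(\tilde A)$ is the set of unimodular vectors in $\tilde A^2$, which has volume $\vol(\tilde A)^2/\zeta_{\tilde A}(2)$. The stabilizer has volume $\vol(\tilde A)=|\tilde A/A|$. So $\vol(\SL_2(\tilde A))=|\tilde A/A|^3/\zeta_{\tilde A}(2)$, which proves the first equality. The second is \eqref{fe}.
\end{proof}

Compact subgroups of $H$ have bounded volume, so the convergence of the sum also shows that $H\backslash X$ is finite. Together with Lemma \ref{dict}, the theorem gives part (1) of the statement in the introduction.

\begin{rem}
For the node $A=\{(a,b)\in\Z_p^2:a\equiv b\bmod p\}$ we have $P_A(s)=1-p^{-s}+p^{1-2s}$. There are two orbits. The free lattices contribute $|\SL_2(\F_p)|=p^3-p$, and the $\tilde A$-stable ones contribute $1$. The sum is $P_A(-1)$, as it should be.
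\end{rem}

\begin{rem}\label{sharp}
For an order over $\Z_p$ which is not Gorenstein, both sides still make sense. One uses the form $\Tr\circ\det$, and, following \cite{Yun}, counts submodules of the trace dual of $A$. The identity can then fail.

Take $A=\Z_p+p\Z_p^3\subset\Q_p^3$. A self-dual lattice is obtained by gluing three symplectic planes, each unimodular or $p$-modular. The gluing is along a Lagrangian subspace of the sum of their discriminant groups which meets each summand trivially. Counting these subspaces gives the mass
\[
1+3(p^3-p)+p(p+1)(p^2-1)^2.
\]
Yun's polynomial is $1+(p-2)T+T^2+p(p-2)T^3+p^2T^4$ with $T=p^{-s}$. Its value at $s=-1$ is smaller by $p^3-p^2$.
\end{rem}

\section{The Mass Formulas}\label{s5}

\subsection{Case I: Hermitian lattices}

Let $K$ be a totally real \'etale $\Q$-algebra of degree $n$, and $A\subset K$ an order. Let $B$ be a quaternion algebra over $\Q$, possibly split, with discriminant $D$, standard involution $x\mapsto\bar x$ and maximal order $\mathcal{O}$. Put $\eta=1$ if $B$ is indefinite and $\eta=-\frac12$ if $B$ is definite.

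\begin{defn}\label{herm}
A \emph{Hermitian $A$-lattice} is a left $\mathcal{O}$-lattice $\Lambda$ of $\Z$-rank $4n$, with a unimodular Hermitian form $h:\Lambda\times\Lambda\to\mathcal{O}$ and a faithful action of $A$ by self-adjoint $\mathcal{O}$-linear maps. If $B$ is definite, $h$ is required to be positive definite.
\end{defn}

For definite $B$ the group $\Aut\Lambda$ is finite, and $\chi(\Aut\Lambda)=1/|\Aut\Lambda|$.

\begin{thm}\label{caseI}
Assume that $A/pA$ is a principal ideal ring for every prime $p$, and that $D$ is prime to the discriminant of $A$. Then
\[
\sum_{\Lambda}\chi(\Aut\Lambda)=\eta^n\,\zeta_A(-1)\prod_{\pp\mid D}\left(|A/\pp|+(-1)^{\deg\pp}\right),
\]
where the sum is over the isomorphism classes of Hermitian $A$-lattices.
\end{thm}

\begin{proof}
Put $B_K=B\otimes K$. The form on $V=\Lambda\otimes\Q$ is the trace of a unique non-degenerate $B_K$-valued Hermitian form. A non-degenerate Hermitian module over a quaternion algebra is free, so $V$ is free of rank one by a dimension count. Hence $h(x,y)=\Tr_{K/\Q}(\alpha x\bar y)$ with $\alpha\in K^\times$, and $\alpha$ is totally positive if $B$ is definite. By the Hasse--Schilling theorem $\alpha$ is a reduced norm, and we may take $\alpha=1$. So all the lattices lie in one space $V$, whose automorphism group is $H=\SL_1(B_K)$, viewed as a group over $\Q$.

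For a compact open subgroup $\mathcal{K}\subset H(\mathbb{A}_f)$ put
\[
m(\mathcal{K})=\sum_{x\in H(\Q)\backslash H(\mathbb{A}_f)/\mathcal{K}}\chi\left(H(\Q)\cap x\mathcal{K}x^{-1}\right).
\]
Passing to a subgroup of finite index multiplies $\chi$ by the index, so $m(\mathcal{K})\vol(\mathcal{K})$ is independent of $\mathcal{K}$. Give volume $1$ to the norm one group $\mathcal{K}_0$ of a completed maximal order of $B_K$. The formulas of Siegel, Eichler and Shimizu (see \cite[Chapitres IV, V]{Vi}, and \cite{Ha71} for the passage from volumes to Euler characteristics) state that
\[
m(\mathcal{K}_0)=\eta^n\zeta_K(-1)\prod_{\pp\text{ ramified in }B_K}\left(|\tilde A/\pp|-1\right).
\]
Group the lattices into genera. The required sum becomes $m(\mathcal{K}_0)\prod_pc_p$. Here $c_p$ is the sum of the inverse volumes of the stabilizers, taken over the $H(\Q_p)$-orbits of unimodular $\mathcal{O}_p\otimes A_p$-lattices in $V_p$.

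Let $p\nmid D$. By Morita equivalence these lattices correspond to the $A_p$-lattices in $K_p^2$ which are self-dual for $\Tr\circ\det$. The order $A_p$ is planar, so its trace dual has the form $cA_p$. Thus $c_p=\Orb(A_p)=P_{A_p}(-1)$ by Theorem \ref{local}. These factors turn $\zeta_K(-1)$ into $\zeta_A(-1)$.

Let $p\mid D$. Then $A_p$ is a product of unramified extensions $A_\pp$ of $\Z_p$. So $c_p$ is a product over $\pp\mid p$ of factors counting lattices over $R=\mathcal{O}_p\otimes A_\pp$.

If $\deg\pp$ is odd, $R$ is the maximal order of a division algebra. There is exactly one unimodular lattice, and the factor is $1$. These $\pp$ are the primes ramified in $B_K$, and they contribute $|A/\pp|-1$ through $m(\mathcal{K}_0)$.

If $\deg\pp$ is even, $R$ is an Iwahori order in $M_2(K_\pp)$. Its quotient by the radical is $A/\pp\times A/\pp$, and the involution exchanges the two factors. A lattice over $R$ is projective. If it is unimodular, the two components of its reduction modulo the radical are dual to each other, so the lattice is free. Every unit of $A_\pp$ is a reduced norm from $R^\times$, so the lattice has a generator of norm $1$. There is thus one orbit, and its stabilizer is an Iwahori subgroup. The factor is $|A/\pp|+1$.
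\end{proof}

For $B=M_2(\Q)$ the theorem says that the moduli stack of principally polarized complex abelian $n$-folds with real multiplication by $A$ has Euler characteristic $\zeta_A(-1)$. For $n=2$ and $A$ of discriminant $\Delta$ we have $\zeta_A(-1)=\zeta(-1)H(2,\Delta)$, which recovers the formula for Humbert surfaces.

\subsection{Case II: symplectic sheaves}

Let $C$ be a geometrically integral projective curve over $\F_q$, of arithmetic genus $g$, with planar singularities. Let $\LL$ be a line bundle of degree $d$. The degree of a torsion-free sheaf $E$ of rank $r$ is $\chi(E)-r\chi(\mathcal{O}_C)$.

\begin{defn}\label{sheaf}
A \emph{symplectic sheaf} is a torsion-free sheaf $E$ of rank two with an alternating form $\omega:E\times E\to\LL$ inducing an isomorphism $E\cong\mathcal{H}om(E,\LL)$.
\end{defn}

Such a sheaf has degree $d$. Put $h_m=|C^{[m]}(\F_q)|$ and $Z_C(t)=\sum_mh_mt^m$. By \eqref{fe} and the functional equation for the normalization $\tilde C$, there is a polynomial $P_C$ with
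\begin{equation}\label{ZC}
Z_C(t)=\frac{P_C(t)}{(1-t)(1-qt)},\qquad P_C(t)=q^gt^{2g}P_C\left(\frac1{qt}\right).
\end{equation}

\begin{thm}\label{caseII}
The sum over the isomorphism classes of symplectic sheaves is
\[
\sum_{(E,\omega)}\frac1{|\Aut(E,\omega)|}=q^{3g-3}Z_C(q^{-2})=\frac{P_C(q)}{(q-1)(q^2-1)}.
\]
\end{thm}

\begin{proof}
Let $K$ be the function field, $\mathbb{A}$ its adele ring, and $A_x$ the completed local ring of $C$ at a closed point $x$. Embed $\LL$ in $K$. The generic fibre of $(E,\omega)$ is isomorphic to $(K^2,\det)$. So symplectic sheaves correspond to $\SL_2(K)$-orbits of families $(\Lambda_x)$, where $\Lambda_x$ is self-dual with respect to $\LL A_x$ and equals $A_x^2$ for almost all $x$. The sum is therefore
\[
\vol\left(\SL_2(K)\backslash\SL_2(\mathbb{A})\right)\prod_x\Orb(A_x),
\]
where each $\SL_2(\tilde A_x)$ has volume $1$. Siegel's formula for the smooth curve $\tilde C$, of genus $\tilde g$, says that the first factor is $q^{3\tilde g-3}Z_{\tilde C}(q^{-2})$; see \cite{Ha70,HN}. Now use Theorem \ref{local} and $\prod_x|\tilde A_x/A_x|=q^{g-\tilde g}$. The second equality follows from \eqref{ZC}.
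\end{proof}

\section{Stable Sheaves and Betti Numbers}\label{s6}

In this section $d$ is odd and $g\ge1$. A torsion-free sheaf of rank two and degree $d$ is stable if every subsheaf of rank one has degree less than $d/2$. If it is not stable, it has a unique saturated subsheaf of rank one and degree greater than $d/2$. By this uniqueness, stability over $\F_q$ implies geometric stability.

\begin{prop}\label{count}
The number of isomorphism classes of stable sheaves on $C/\F_q$ which admit an $\LL$-valued symplectic form is
\[
\frac{P_C(q)-q^gP_C(1)}{(q-1)(q^2-1)}.
\]
\end{prop}

\begin{proof}
A stable $E$ has automorphism group $\F_q^\times$. If it has a symplectic form, it has exactly $q-1$ of them. It therefore contributes $1$ to the sum in Theorem \ref{caseII}. We compute the contribution of the remaining sheaves.

Fix a torsion-free sheaf $M\subset K$ of rank one and degree $m$. Consider triples $(E,\omega,j)$, where $j:M\to E$ is injective with saturated image. Choose the identification of the generic fibre with $(K^2,\det)$ so that $j(1)=e_1$. It is unique up to $U(K)$. The triples thus correspond to $U(K)$-orbits of families $(\Lambda_x)$ which meet the first axis in $M_xe_1$.

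If $\LL A_x=cA_x$, the possible $\Lambda_x$ form the set $\mathrm{diag}(1,c)X_{M_x}$, and $\mathrm{diag}(1,c)$ conjugates $u(b)$ into $u(b/c)$. By Proposition \ref{unip}, the weighted number of triples is
\[
\vol(K\backslash\mathbb{A})\prod_x\frac{\vol(\LL A_x)}{\vol(M_x)^2}=q^{g-1+d-2m}.
\]
Here $\vol(K\backslash\mathbb{A})=|H^1(\mathcal{O}_C)|/|H^0(\mathcal{O}_C)|=q^{g-1}$.

We have $\Aut M=\F_q^\times$. Let $J_m$ be the number of classes of such $M$. A subscheme of length $m$ is the same as a sheaf $M$ of degree $m$ with a nonzero section up to scalars. For large $m$, Riemann--Roch gives $h_m=J_m(q^{m+1-g}-1)/(q-1)$. Comparison with \eqref{ZC} shows that $J_m=P_C(1)$ for large $m$, and hence for all $m$ by twisting. The sheaves which are not stable therefore contribute
\[
\frac{P_C(1)}{q-1}\sum_{m>d/2}q^{g-1+d-2m}=\frac{q^gP_C(1)}{(q-1)(q^2-1)}.
\]
Subtract this from the total in Theorem \ref{caseII}.
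\end{proof}

The following identity is formal. For smooth curves it underlies the expression of the moduli space in terms of symmetric powers (cf.\ \cite{dB}).

\begin{lem}\label{formal}
Let $P(t)$ be a polynomial with $P(t)=q^gt^{2g}P(1/qt)$, and write $P(t)/((1-t)(1-qt))=\sum_mh_mt^m$. Then
\[
\frac{P(q)-q^gP(1)}{(q-1)(q^2-1)}=q^{g-1}h_{g-1}+\sum_{m=0}^{g-2}\left(q^m+q^{3g-3-2m}\right)h_m.
\]
\end{lem}

\begin{proof}
Both sides are linear in $P$ and vanish for $P=t^g$. It remains to treat $P=t^j+q^{e}t^{j+2e}$ with $j+e=g$ and $e\ge1$. The left side is
\[
q^j\,\frac{(1-q^e)(1-q^{2e})}{(1-q)(1-q^2)}=q^j\sum_{0\le a,b<e}q^{a+2b}.
\]
On the right, $h_m=0$ for $m<j$, and $h_{j+r}=1+q+\dots+q^r$ for $0\le r<e$. In the displayed sum, the terms with $a+b=r\le e-1$ add up to $q^{j+r}h_{j+r}$. Those with $a+b=2e-2-r$ and $r\le e-2$ add up to $q^{3g-3-2(j+r)}h_{j+r}$.
\end{proof}

We now define the moduli space. Let $\mathcal{C}\to T$ be a flat projective family of geometrically integral curves with planar singularities. Assume that $T$ is of finite type over a field or over $\Z$, and that $2$ is invertible on $T$. Let $\LL$ be a line bundle of odd degree $d$ on the fibres. The stable sheaves of rank two and degree $d$ have a moduli space which is projective over $T$ and represents the \'etale sheafification of the moduli functor \cite{Ma,La}.

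The fibres are Gorenstein, so $E\mapsto\mathcal{H}om(E,\LL)$ commutes with base change and defines an involution of this space. \'Etale locally on the fixed scheme there is an isomorphism $\phi:E\to\mathcal{H}om(E,\LL)$, unique up to a unit. Its transpose is $\epsilon\phi$ with $\epsilon^2=1$, so $\epsilon=\pm1$ is locally constant. Let $\rho:\mathcal{N}\to T$ be the open and closed part of the fixed scheme where $\epsilon=-1$. It is projective, and its formation commutes with base change. For a single curve we write $\mathcal{N}_C$. Since finite fields have trivial Brauer group, Proposition \ref{count} computes $|\mathcal{N}_C(\F_q)|$.

A family over a smooth variety $T$ is \emph{locally versal} if, at every geometric point, the Kodaira--Spencer map sends the tangent space of $T$ onto $\bigoplus_xT^1_x$. Here $T^1_x$ is the space of first order deformations of the singularity $x$ of the fibre. Let $\pi_m:\mathcal{C}^{[m]}\to T$ be the relative Hilbert scheme.

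\begin{prop}\label{complex}
Let $\mathcal{C}\to T$ be locally versal over a finite field $k$ of odd characteristic. Put $\mathcal{H}_m=R\pi_{m*}\Ql$, and write $\{j\}$ for the twist and shift $(-j)[-2j]$. Over $\bar k$ there is an isomorphism
\[
R\rho_*\Ql\cong\mathcal{H}_{g-1}\{g-1\}\oplus\bigoplus_{m=0}^{g-2}\left(\mathcal{H}_m\{m\}\oplus\mathcal{H}_m\{3g-3-2m\}\right).
\]
\end{prop}

\begin{proof}
By Proposition \ref{smooth} in the appendix, $\mathcal{N}$ and $\mathcal{C}^{[m]}$ are smooth over $k$. They are proper over $T$, so both sides are pure complexes of weight $0$ \cite[5.1.14]{BBD}. By the trace formula, Proposition \ref{count} and Lemma \ref{formal}, they have the same Frobenius trace at every point of $T$ over every finite extension of $k$. Hence they have the same class in the Grothendieck group \cite[Th\'eor\`eme 1.1.2]{Lau}.

The $i$-th perverse cohomology sheaf of either side is pure of weight $i$. Separating by weight, we see that these two perverse sheaves have the same simple constituents for each $i$. Over $\bar k$, a pure complex is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple \cite[5.3.8, 5.4.5]{BBD}. This gives the isomorphism.
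\end{proof}

\begin{thm}\label{betti}
Let $C$ be an integral projective curve with planar singularities and arithmetic genus $g\ge1$, over an algebraically closed field of characteristic not $2$. Let $\LL$ have odd degree. Then
\[
b(\mathcal{N}_C)=z^{2g-2}\,b(C^{[g-1]})+\sum_{m=0}^{g-2}\left(z^{2m}+z^{6g-6-4m}\right)b(C^{[m]}).
\]
\end{thm}

\begin{proof}
Spread out $(C,\LL)$ over a finitely generated subring of the ground field containing $1/2\ell$. After shrinking the base, the fibres are geometrically integral with planar singularities, and all the Betti numbers in the formula are constant. So we may assume that the ground field is $\overline{\F}_p$ with $p$ odd.

The curve $C$ is a reduced projective local complete intersection. Its deformations are therefore unobstructed and map smoothly to those of its singularities (cf.\ \cite[Section 1]{DM} and \cite{MSV}). Line bundles extend since $H^2(\mathcal{O}_C)=0$. Algebraize a versal deformation of $(C,\LL)$ and shrink its base. This gives a locally versal family, defined over a finite field, with $C$ as a geometric fibre. Take stalks in Proposition \ref{complex}.
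\end{proof}

\begin{rem}
Over $\C$, the formula of \cite{MS,MY} states that
\[
\sum_mb(C^{[m]})t^m=\frac{P(t,z)}{(1-t)(1-z^2t)}.
\]
Here $P(t,z)$ is the Poincar\'e polynomial of the compactified Jacobian, refined by the perverse filtration. By the relative hard Lefschetz theorem it has the symmetry of Lemma \ref{formal} with $q=z^2$. So Theorem \ref{betti} reads
\[
b(\mathcal{N}_C)=\frac{P(z^2,z)-z^{2g}P(1,z)}{(1-z^2)(1-z^4)}.
\]
For smooth $C$ we have $P(t,z)=(1+tz)^{2g}$, and this is the formula of Newstead and Harder \cite{Ha70}.
\end{rem}

\appendix
\section{Smoothness of the Total Spaces}

We prove the statement used in Proposition \ref{complex}. For Hilbert schemes it is known \cite{MS,MY}, and we recall the short argument. For $\mathcal{N}$ we adapt the argument of \cite{FGS} for compactified Jacobians, with determinants replaced by Pfaffians as in \cite{Be}.

\begin{prop}\label{smooth}
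Let $\mathcal{C}\to T$ be locally versal over a field $k$ of characteristic not $2$. Then $\mathcal{C}^{[m]}$ and $\mathcal{N}$ are smooth over $k$.
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $R'\to R$ be a surjection of local Artin $k$-algebras with residue field $k$, whose kernel has length one. We must lift $R$-points to $R'$. Put $S=R[[u,v]]$ and $S'=R'[[u,v]]$.

Let $\tau\in T(R)$, with curve $C_R$ and closed fibre $C$. Let $\Sigma\subset C$ be a nonempty finite set containing the singular points. At each $x\in\Sigma$ write the completed local ring of $C_R$ as $S/(f)$. We claim:

\smallskip
$(\ast)$ \emph{For any choice of lifts $f'\in S'$ of these equations, $\tau$ has a lift $\tau'\in T(R')$ whose curve has completed local rings $S'/(f')$, compatibly with the identifications over $R$.}
\smallskip

Indeed, the lifts of $\tau$ form a torsor under the tangent space of $T$. The classes of lifts of the local rings form a torsor under $\bigoplus_xT^1_x$. The Kodaira--Spencer map between these two spaces is surjective, which proves $(\ast)$.

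Take an $R$-point of $\mathcal{C}^{[m]}$, and let $\Sigma$ contain its support. At $x\in\Sigma$ it is given by an ideal $I\subset S$ containing $f$. The Hilbert scheme of points of the plane is smooth \cite{Fo}, so $I$ lifts to an ideal $I'\subset S'$ with flat quotient. Lift $f$ to an element of $I'$ and apply $(\ast)$.

Now take an $R$-point of $\mathcal{N}$, represented by $(E,\omega)$ on $C_R$. Fix $x\in\Sigma$ and trivialize $\LL$ near $x$. We first construct an alternating presentation of the completion $\hat E$ at $x$. Its reduction is a Cohen--Macaulay $k[[u,v]]$-module of dimension one. By flatness, $\hat E$ is the cokernel of an injective matrix $a\in M_r(S)$ with entries in the maximal ideal. Since $f$ kills $\hat E$, there is a matrix $b$ with $ab=ba=f\cdot1_r$. The map $\mu\mapsto\mu b$ on row vectors induces an isomorphism
\begin{equation}\label{dual}
S^r/S^ra\cong\Hom(\hat E,S/(f)).
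\end{equation}
Lift the matrix of $\omega$ to an alternating matrix $w\in M_r(S)$. Then $wa=fc$ for some $c\in M_r(S)$, and so $w=cb$. As $\omega$ is perfect, the rows of $c$ generate $S^r/S^ra$. Thus $c$ is invertible by Nakayama's lemma. Replacing $a$ by $ac^{-1}$, we get $wa=f\cdot1_r$. Since $f$ is not a zero divisor, $a=fw^{-1}$ is alternating, and $r$ is even.

Next we show that $\Pf(a)=ef$ with $e\in S^\times$. At a prime of $S$ not containing $f$, both $\Pf(a)$ and $f$ are units. At a non-maximal prime containing $f$, the module $\hat E$ is free of rank two over $S/(f)$. Over the local ring at this prime, $a$ is congruent to the direct sum of an invertible matrix and a block $\left(\begin{smallmatrix}0&h\\-h&0\end{smallmatrix}\right)$. Comparing cokernels gives $(h)=(f)$. So the ideals $(\Pf(a))$ and $(f)$ agree away from the maximal ideal. They are generated by non-zero-divisors in a Cohen--Macaulay ring of dimension two, so they are unmixed, and hence equal. It follows that $w=e^{-1}a^\#$, where $a^\#$ is the Pfaffian adjugate, which satisfies $a^\#a=\Pf(a)1_r$.

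Lift $a$ to an alternating matrix $a'$ over $S'$, and $e$ to a unit $e'$. Put
\[
f'=e'^{-1}\Pf(a'),\qquad w'=e'^{-1}a'^{\#}.
\]
The cokernel of $a'$ is an $S'/(f')$-module lifting $\hat E$. It is flat over $R'$, because $a'$ is injective modulo the maximal ideal of $R'$. The matrix $w'$ defines an alternating form on it which lifts $\omega$. This form is perfect, by \eqref{dual} applied to $(a',w')$ in place of $(a,b)$. Do this at each $x\in\Sigma$, and choose $\tau'$ by $(\ast)$.

On the affine curve $C_R\setminus\Sigma$ the sheaf $E$ is locally free. There $(E,\omega)$ is a torsor under the smooth group scheme $\SL(\mathcal{O}\oplus\LL)$, so it lifts to $R'$. The punctured formal neighbourhoods of the points of $\Sigma$ are also affine. On them, by smoothness again, the given identification over $R$ lifts to an isomorphism between the two lifts. Formal gluing \cite{BL} now produces a symplectic sheaf on $C_{R'}$, flat over $R'$, which lifts $(E,\omega)$.
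\end{proof}

\end{document}
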